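\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{pbm}[lma]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\overline{\mathbb{P}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\JR}{\mathcal{W}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\ihom}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ctr}{ctr}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
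\newcommand{\CuSgp}{$\Cu$-sem\-i\-group}
\newcommand{\CuMor}{$\Cu$-morphism}

\begin{document}

\title{Duality and a K\"unneth formula for Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every lower semicontinuous linear function on the cone of traces of a separable \ca{} is evaluation at a positive element of the stabilization, and we prove the analogous result for the functionals on any countably based abstract Cuntz semigroup.
This answers a question of Robert.

We use this duality to obtain a K\"unneth formula.
If one of $A$ and $B$ is nuclear, or if both are exact, then the natural map $\Cu(A)\otimes\Cu(B)\to\Cu(A\otimes B)$ becomes an isomorphism after tensoring with $[0,\infty]$.
If moreover one factor absorbs the Jacelon-Razak algebra, then the map itself is an isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
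\label{sec:intro}

The Cuntz semigroup $\Cu(A)$ of a \ca{} $A$ records how the positive elements of $A\otimes\KK$ compare with each other.
It belongs to the category $\Cu$ of Coward, Elliott and Ivanescu \cite{CEI08}, and its functionals correspond to the lower semicontinuous $2$-quasitraces on $A$;
see \cite{ERS11}.
Functionals are much easier to handle than Cuntz classes.
Many computations therefore determine the functionals first, and then recover as much of the semigroup as possible from them.

The second step leads to a duality problem.
The lower semicontinuous traces on $A$ form a compact cone $T(A)$, and so do the functionals on a \CuSgp{} $S$, denoted by $F(S)$.
Elliott, Robert and Santiago \cite[Section~5]{ERS11} singled out a cone $L(T(A))$ inside the cone $\Lsc(T(A))$ of all lower semicontinuous linear functions on $T(A)$, and showed that it consists of the evaluations at positive elements of $A\otimes\KK$.
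Robert \cite{Rob13} showed that the analogous cone $L(F(S))$ is generated by the evaluations at elements of $S$.
He asked whether, under the obviously necessary countability assumption, these cones contain \emph{all} lower semicontinuous linear functions.

For simple, unital \ca{s} this is classical convexity theory.
In general $T(A)$ contains a copy of the ideal lattice, so it does not embed into a vector space.
Keimel studied the question as a bidual problem in domain theory \cite{Kei17}.
His results in \cite{Kei15} show that each of the functions in question is a supremum of evaluations, and the difficulty is to make this supremum directed.
Recently, Cantier \cite{Can26} named the property \emph{tracial reflexivity} and established it for some classes of \ca{s}.
We answer the question in full;
see Corollaries~\ref{prp:dual:Robert} and~\ref{prp:dual:traces}.
Set $\PP:=[0,\infty]$.

\begin{thm*}
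Let $S$ be a countably based \CuSgp.
Then evaluation defines an isomorphism $\PP\otimes S\cong\Lsc(F(S))$.
For every separable \ca{} $A$, we have
\[
L(F(\Cu(A)))=\Lsc(F(\Cu(A))), \quad\text{and}\quad L(T(A))=\Lsc(T(A)).
\]
\end{thm*}

No axioms beyond (O1)--(O4) are required of $S$.
This matters for tensor products, to which the additional axioms of concrete Cuntz semigroups need not pass.
Antoine, Perera and Thiel constructed the tensor product in $\Cu$, together with a natural map
\[
\kappa\colon\Cu(A)\otimes\Cu(B)\to\Cu(A\otimes B),\qquad [a]\otimes[b]\mapsto[a\otimes b],
\]
and they asked when it is surjective and when it is an order-embedding;
see \cite[Section~6.4]{APT18}.
Here and below, $A\otimes B$ is the minimal tensor product.
We call $\kappa$ the \emph{K\"unneth map}.

It is shown in \cite{APT18} that $\kappa$ is an isomorphism if $B$ is an AF-algebra, in certain purely infinite cases, and (building on \cite{Rob13}) if $B$ is the Jacelon-Razak algebra $\JR$.
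Some simple algebras that absorb the Jiang-Su algebra $\JS$ are treated in \cite{IK15}.
On the other hand, $\kappa$ already fails to be an isomorphism for $A=C([0,1])$ and $B=\JS$, and it misses the projections that arise from products of $K_1$-classes.
We show that all such obstructions disappear with real coefficients;
see Theorem~\ref{prp:kun:main}, Corollary~\ref{prp:kun:W}, and Theorems~\ref{prp:Z:soft} and~\ref{prp:Z:simple}.

\begin{thm*}
Let $A$ and $B$ be \ca{s} such that one of them is nuclear, or both are exact.
Then $\kappa$ induces an isomorphism
\[
\PP\otimes\Cu(A)\otimes\Cu(B)\cong\PP\otimes\Cu(A\otimes B).
\]
Further:
\begin{enumerate}
\item
If one of the algebras is $\JR$-stable, then $\kappa$ is an isomorphism.
\item
If one of them is $\JS$-stable, then $\kappa$ is an isomorphism between the soft parts.
\item
If one of them is $\JS$-stable, and both are simple, unital and stably finite, then $\kappa$ is surjective (an order-embedding) if and only if the map of Murray-von Neumann semigroups $V(A)\otimes V(B)\to V(A\otimes B)$ is surjective (injective).
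\end{enumerate}
\end{thm*}

If $B$ is nuclear, then $A$ is arbitrary, and it may have quasitraces that are not traces.
Exactness of only one factor is not enough;
see Remark~\ref{rmk:kun:sharp}.
We do not determine when $\kappa$ itself is an isomorphism for a general pair of algebras.

Our setting is related to the concrete description of the closed structure of $\Cu$ given by Antoine, Perera and Thiel in \cite{APT20b}.
There, one computes with \emph{generalized} \CuMor{s}, which admit pointwise constructions, and one returns to $\Cu$ by taking paths and their endpoints.
Solid semirings serve as coefficients, since a generalized morphism into a module over a solid semiring $R$ does not distinguish between $S$ and $R\otimes S$.
We apply this last fact with $R=\PP$.
Then $F(S)$ is the semigroup whose paths form the internal-hom $\ihom{S,\PP}$, and in Section~\ref{sec:dual} we show that the evaluation pairing recovers $\PP\otimes S$ from it.
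This reduces the K\"unneth formula to an extension problem for maps that are functionals in each variable.
We solve the bounded case of that problem in Section~\ref{sec:bdd}, and we glue the solutions in Section~\ref{sec:kun}.
In Section~\ref{sec:Z}, the path construction is used to control the compact elements of a tensor product.

\section{Preliminaries}
\label{sec:prelims}

A \emph{\CuSgp} is a positively ordered monoid in which increasing sequences have suprema (O1), every element is the supremum of a sequence that increases for the way-below relation $\ll$ (O2), and addition is compatible with $\ll$ (O3) and with suprema of increasing sequences (O4).
It is \emph{countably based} if it has a countable subset $D$ such that for all $x'\ll x$ there is $d\in D$ with $x'\leq d\ll x$.
A \emph{generalized \CuMor} is a monoid morphism preserving order and suprema of increasing sequences.
It is a \emph{\CuMor} if it also preserves $\ll$.

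An \emph{ideal} is a downward-hereditary submonoid closed under suprema of increasing sequences.
We identify closed ideals of a \ca{} $A$ with ideals of $\Cu(A)$.
For $a\in(A\otimes\KK)_+$, the Cuntz semigroup of the hereditary subalgebra generated by $a$ is the ideal generated by $[a]$.
We refer to \cite{APT18} for these facts.

\begin{pgr}
\label{pgr:prelim:tensor}
We use two properties of the tensor product of \CuSgp{s} $S$ and $T$;
see \cite[Sections~6.3 and~6.4]{APT18}.
\begin{itemize}
\item[(T1)]
Restriction to simple tensors is an order-isomorphism from the generalized \CuMor{s} $S\otimes T\to P$ onto the maps $S\times T\to P$ that are generalized \CuMor{s} in each variable.
\item[(T2)]
If $u'\ll u$ in $S\otimes T$, then there are finitely many $x_k'\ll x_k$ in $S$ and $y_k'\ll y_k$ in $T$ with $u'\leq\sum_k x_k'\otimes y_k'$ and $\sum_k x_k\otimes y_k\leq u$.
\end{itemize}
In particular, every element of $S\otimes T$ is the supremum of an increasing sequence of finite sums of simple tensors.
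\end{pgr}

\begin{pgr}
\label{pgr:prelim:paths}
Let $W$ be a positively ordered monoid with an additive auxiliary relation~$\prec$.
A \emph{path} in $W$ is a family $(w_t)_t$, indexed by $\QQ\cap(0,1)$, such that $w_s\prec w_t$ for $s<t$.
Paths, taken up to mutual cofinality, form a \CuSgp{} $\tau(W,\prec)$;
see \cite[Theorem~3.15]{APT20a}.
One may always take $\prec$ to be $\leq$, and then the constant paths give an additive order-embedding $W\to\tau(W,\leq)$.

Every element $x$ of a \CuSgp{} is the supremum, or \emph{endpoint}, of a path $(x_t)_t$ for the relation $\ll$;
see \cite[Proposition~2.8]{APT20a}.
Such a path is cofinal in $\{x':x'\ll x\}$.
\end{pgr}

The following regularization is well known.

\begin{lma}
\label{prp:prelim:reg}
Let $S$, $T$ and $P$ be \CuSgp{s}.
\begin{enumerate}
\item
Let $g\colon S\to P$ be an order-preserving monoid morphism.
Then $g^\flat(x):=\sup_t g(x_t)$, for a path $(x_t)_t$ with endpoint $x$, defines a generalized \CuMor.
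We have $g(x')\leq g^\flat(x)\leq g(x)$ whenever $x'\ll x$.
\item
Let $g\colon S\times T\to P$ be an order-preserving monoid morphism in each variable.
Then there is a generalized \CuMor{} $g^\flat\colon S\otimes T\to P$ such that $g^\flat(x\otimes y)=g(x,y)$ whenever $x$ and $y$ are compact.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
By cofinality, $g^\flat(x)=\sup_{x'\ll x}g(x')$.
Thus $g^\flat$ is well defined, preserves order, and satisfies the stated inequalities.
It is additive since the sum of paths with endpoints $x$ and $y$ is a path with endpoint $x+y$.
If $x$ is the supremum of an increasing sequence, then every $x'\ll x$ is way-below a term of the sequence.
Hence $g^\flat$ preserves such suprema.

(2)
By the same argument, $(x,y)\mapsto\sup_t g(x_t,y_t)$ is a generalized \CuMor{} in each variable, and (T1) applies.
For compact elements, use constant paths.
\end{proof}

\begin{pgr}
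\label{pgr:prelim:functionals}
A \emph{functional} on $S$ is a generalized \CuMor{} $S\to\PP$.
We equip the set $F(S)$ of functionals with pointwise order, addition, and multiplication by scalars in $(0,\infty)$.
It has a compact Hausdorff topology in which $\lambda_i\to\lambda$ if and only if
\begin{equation}
\label{eq:top}
\limsup_i\lambda_i(x')\leq\lambda(x)\leq\liminf_i\lambda_i(x)\quad\text{for all }x'\ll x;
\end{equation}
see \cite[Section~4]{ERS11}, and \cite{Kei17} for arbitrary $S$.
For $x\in S$, we let $\widehat{x}\colon F(S)\to\PP$ be evaluation at $x$.
By \eqref{eq:top}, $\widehat{x}$ is lower semicontinuous, and
\begin{equation}
\label{eq:closure}
\overline{\{\lambda:\lambda(x')\geq 1\}}\subseteq\{\lambda:\lambda(x)\geq 1\}\quad\text{whenever }x'\ll x.
\end{equation}
A \CuMor{} $\alpha\colon S\to T$ induces a continuous map $F(\alpha)\colon F(T)\to F(S)$.
\end{pgr}

\begin{pgr}
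With the convention $0\cdot\infty=0$, the semigroup $\PP$ is a solid $\Cu$-semiring.
As in \cite[Definition~5.21]{APT20b}, a \CuSgp{} $C$ is \emph{$\PP$-stable} if it has a $\PP$-action.
The action then defines an isomorphism $\PP\otimes C\to C$;
see \cite[Section~7.1]{APT18}.

Generalized \CuMor{s} between $\PP$-stable semigroups are $\PP$-linear.
If $(x_t)_t$ is a path in $C$ with endpoint $x$, then so is $(tx_t)_t$.
Hence, given $x'\ll x$, there are $x''\ll x$ and $r\in(0,1)$ with $x'\ll rx''$.
\end{pgr}

The order-theoretic part of the next result is essentially \cite[Lemma~5.27]{APT20b}.

\begin{lma}
\label{prp:prelim:FPS}
Let $S$ be a \CuSgp.
Then $\lambda\mapsto\tilde\lambda$, where $\tilde\lambda(t\otimes x)=t\lambda(x)$, is a natural order-isomorphism and homeomorphism $F(S)\to F(\PP\otimes S)$.
\end{lma}
\begin{proof}
Every functional on $\PP$ is multiplication by its value at $1$.
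By (T1), the map is therefore an order-isomorphism.
Since both spaces are compact Hausdorff, it remains to check continuity.
Let $\lambda_i\to\lambda$, and let $u'\ll u$ in $\PP\otimes S$.
Choose $t_k'\ll t_k$ and $x_k'\ll x_k$ as in (T2).
The $t_k'$ are finite, so
\[
\limsup_i\tilde\lambda_i(u')\leq\sum_k t_k'\lambda(x_k)\leq\tilde\lambda(u),
\qquad
\tilde\lambda(u')\leq\sum_k t_k'\lambda(x_k)\leq\liminf_i\tilde\lambda_i(u).
\]
Taking the supremum over $u'$ in the second estimate gives \eqref{eq:top}.
\end{proof}

\section{Reflexivity of \texorpdfstring{$\PP$-stable $\Cu$}{P-stable Cu}-semigroups}
\label{sec:dual}

In this section, we show that a $\PP$-stable \CuSgp{} can be recovered from its functionals.

\begin{dfn}
Given a \CuSgp{} $S$, we let $\Lsc(F(S))$ denote the set of lower semicontinuous, order-preserving maps $f\colon F(S)\to\PP$ that are \emph{linear}, meaning that they preserve zero, addition, and multiplication by scalars in $(0,\infty)$.
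\end{dfn}

If $S$ satisfies axiom (O5), as is assumed in \cite{Rob13} and holds for Cuntz semigroups of \ca{s}, then the order of $F(S)$ is algebraic;
see \cite[Section~2.2]{Rob13}.
In that case linear maps preserve order, and our definition agrees with Robert's.
We will often use that two homogeneous functions satisfy $g\leq f$ as soon as $\{f\leq 1\}\subseteq\{g\leq 1\}$.

A homogeneous map from a cone to $\PP$ that vanishes at $0$ is \emph{sublinear} if it is subadditive, and \emph{superlinear} if it is superadditive.
We need Roth's sandwich theorem:
if $q\leq p$ are maps from an ordered cone to $\PP$, with $q$ superlinear, and with $p$ sublinear and order-preserving, then there is an order-preserving linear map $\Lambda$ with $q\leq\Lambda\leq p$;
see \cite{Rot00} or \cite[Section~3.1]{TKP09}.

\begin{lma}
\label{prp:dual:HB}
Let $C$ be a $\PP$-stable \CuSgp, let $p\colon C\to\PP$ be sublinear and order-preserving, and let $x'\ll x$ satisfy $p(x')>1$.
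Then there is $\lambda\in F(C)$ with $\lambda\leq p$ and $\lambda(x)>1$.
\end{lma}
\begin{proof}
Choose a real number $r$ with $1<r<p(x')$, and set
\[
q(y):=r\cdot\sup\{t\in[0,\infty):tx'\leq y\}.
\]
Then $q$ is superlinear and $q\leq p$.
Let $\Lambda$ be given by the sandwich theorem.
By Lemma~\ref{prp:prelim:reg}, $\lambda:=\Lambda^\flat$ is a functional with $\lambda\leq p$ and $\lambda(x)\geq\Lambda(x')\geq r$.
\end{proof}

The next result is known under (O5);
see \cite[Section~2.2]{Rob13}.

\begin{lma}
\label{prp:dual:order}
Let $C$ be a $\PP$-stable \CuSgp, and let $x,y\in C$.
\begin{enumerate}
\item
We have $x\leq y$ if and only if $\widehat{x}\leq\widehat{y}$.
\item
If $x'\ll x$ and $\widehat{x}\leq\sup_i f_i$ for an upward directed family $(f_i)_i$ in $\Lsc(F(C))$, then $\widehat{x'}\leq f_i$ for some $i$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
Assume that $\widehat{x}\leq\widehat{y}$.
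The map $p(z):=\inf\{t\in(0,\infty):z\leq ty\}$, with $\inf\emptyset=\infty$, is sublinear and order-preserving, and $p(y)\leq 1$.
By Lemma~\ref{prp:dual:HB}, $p(x')\leq 1$ for every $x'\ll x$.
Thus $rx'\leq y$ for all $r<1$ and $x'\ll x$, whence $x\leq y$.

(2)
Choose $r\in(0,1)$ with $x'\ll rx$.
By \eqref{eq:closure}, the closure of $\{\widehat{x'}\geq 1\}$ is contained in $\{\widehat{x}>1\}$, and hence in the directed union of the open sets $\{f_i>1\}$.
By compactness it is contained in one of them, and then $\widehat{x'}\leq f_i$.
\end{proof}

Given $f\in\Lsc(F(C))$, we set
\[
D_f:=\{x\in C:\widehat{x}\leq f\},\quad\text{and}\quad
E_f:=\{x'\in C: x'\ll x\text{ for some }x\in D_f\}.
\]
Note that $D_f$ is convex and contains $0$.
The following is a form of Keimel's theorem from \cite{Kei15}.
We include a proof in our setting.

\begin{lma}
\label{prp:dual:bipolar}
Let $C$ be a $\PP$-stable \CuSgp, and let $f\in\Lsc(F(C))$.
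Then $f=\sup_{x\in D_f}\widehat{x}$.
\end{lma}
\begin{proof}
Let $\mu\in F(C)$ satisfy $f(\mu)>1$.
By homogeneity, it suffices to find $x\in D_f$ with $\mu(x)>1$.
The set $K:=\{f\leq 1\}$ is compact and convex.

Let $\lambda\in K$.
Since $f$ preserves order, $\mu\nleq\lambda$.
After scaling, we obtain $y'\ll y$ with $\lambda(y)<1<\mu(y')$.
By \eqref{eq:closure}, $\{\widehat{y'}<1\}$ is a neighbourhood of $\lambda$.
Using compactness, we find $y_1,\ldots,y_n\in C$ such that $\mu(y_k)>1$ for all $k$, and $\min_k\lambda(y_k)<1$ for all $\lambda\in K$.

It follows that the nonempty convex set
\[
G:=\{v\in\RR^n:\text{there is }\lambda\in K\text{ with }v_k\leq\lambda(y_k)\text{ for all }k\}
\]
is disjoint from $(1,\infty)^n$.
Hence there is a nonzero $t\in\RR^n$ with $t\cdot v\leq t\cdot w$ for all $v\in G$ and $w\in(1,\infty)^n$.
The coordinates of $t$ are necessarily nonnegative, and we may assume that their sum is $1$.
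Then $t\cdot v\leq 1$ for $v\in G$.

Set $x:=\sum_k t_ky_k$.
Then $\mu(x)>1$.
Given $\lambda\in K$, take $v_k=\min\{\lambda(y_k),m\}$ and let $m\to\infty$ to get $\lambda(x)\leq 1$.
Thus $x\in D_f$.
\end{proof}

To obtain directedness, we apply Lemma~\ref{prp:dual:HB} to $C\times C$.

\begin{thm}
\label{prp:dual:main}
Let $C$ be a $\PP$-stable \CuSgp, and let $f\in\Lsc(F(C))$.
Then $E_f$ is upward directed and $f=\sup_{x\in E_f}\widehat{x}$.

If $C$ is countably based, then $x\mapsto\widehat{x}$ is an isomorphism of ordered monoids $C\to\Lsc(F(C))$.
\end{thm}
\begin{proof}
The formula for $f$ follows from Lemma~\ref{prp:dual:bipolar} and (O2).
Let $x_k'\ll x_k$ with $x_k\in D_f$, for $k=1,2$.
Choose $x_k''\ll x_k$ and $r\in(0,1)$ with $x_k'\ll rx_k''$.
On the $\PP$-stable \CuSgp{} $C\times C$, define
\[
p(y_1,y_2):=\inf\{t\in(0,\infty): y_1,y_2\leq tz\text{ for some }z\in D_f\}.
\]
This map preserves order, and it is sublinear since $D_f$ is convex.

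We claim that $p(x_1'',x_2'')\leq 1$.
Otherwise, Lemma~\ref{prp:dual:HB} provides a functional on $C\times C$, that is, a pair $\lambda_1,\lambda_2\in F(C)$, such that
\[
\lambda_1(x_1)+\lambda_2(x_2)>1,\quad\text{and}\quad
\lambda_1(y_1)+\lambda_2(y_2)\leq p(y_1,y_2)\text{ for all }y_1,y_2.
\]
For $z\in D_f$ we get $(\lambda_1+\lambda_2)(z)\leq p(z,z)\leq 1$.
Using Lemma~\ref{prp:dual:bipolar} at the first step, and additivity of $f$ at the second step, we obtain the contradiction
\[
1\geq f(\lambda_1+\lambda_2)=f(\lambda_1)+f(\lambda_2)\geq\lambda_1(x_1)+\lambda_2(x_2)>1.
\]

By the claim, there is $z\in D_f$ with $rx_1'',rx_2''\leq z$.
Then $x_1',x_2'\ll z$, and therefore $x_1',x_2'\leq z'$ for some $z'\ll z$.
Thus $E_f$ is directed.

If $C$ is countably based, then $E_f$ has a countable cofinal subset, and hence a cofinal increasing sequence.
Its supremum $x$ satisfies $\widehat{x}=f$.
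Together with Lemma~\ref{prp:dual:order}(1), this proves the last statement.
\end{proof}

Recall that $L(F(S))$ consists of the suprema of sequences $(f_n)_n$ in $\Lsc(F(S))$ such that, for each $n$, we have $f_n\leq r_nf_{n+1}$ for some $r_n<1$, and $f_n$ is continuous wherever $f_{n+1}$ is finite.
If $S$ satisfies (O5), then $L(F(S))$ is the image of the map $\PP\otimes S\to\Lsc(F(S))$, $t\otimes x\mapsto t\widehat{x}$;
see \cite[Theorem~3.2.1]{Rob13} and \cite[Section~7.5]{APT18}.

\begin{cor}
\label{prp:dual:Robert}
Let $S$ be a countably based \CuSgp.
Then the map $\PP\otimes S\to\Lsc(F(S))$ is an isomorphism.
If $S$ satisfies (O5), then $L(F(S))=\Lsc(F(S))$.
In particular, this holds for the Cuntz semigroup of every separable \ca.
\end{cor}
\begin{proof}
By (T2), $\PP\otimes S$ is countably based.
Apply Theorem~\ref{prp:dual:main} and Lemma~\ref{prp:prelim:FPS}.
\end{proof}

Let $T(A)$ be the cone of lower semicontinuous traces $A_+\to\PP$, identified with $T(A\otimes\KK)$.
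We use the following results from \cite[Sections~3 and~5]{ERS11}.
The order of $T(A)$ is algebraic.
Further, $T(A)$ is compact Hausdorff, with $\varphi_i\to\varphi$ if and only if
\begin{equation}
\label{eq:topT}
\limsup_i\varphi_i((a-\varepsilon)_+)\leq\varphi(a)\leq\liminf_i\varphi_i(a)\quad\text{for all }a\geq 0,\ \varepsilon>0.
\end{equation}
Finally, $L(T(A))$ is closed under pointwise suprema of increasing sequences, and it consists of the functions $\bar{a}\colon\varphi\mapsto\varphi(a)$, for $a\in(A\otimes\KK)_+$.

\begin{cor}
\label{prp:dual:traces}
Let $A$ be a separable \ca.
Then every lower semicontinuous linear map $T(A)\to\PP$ is of the form $\bar{a}$ for some $a\in(A\otimes\KK)_+$.
\end{cor}
\begin{proof}
We may assume that $A$ is stable.
Set $C:=L(T(A))$, and write $a_\varepsilon:=(a-\varepsilon)_+$.
By Theorem~\ref{prp:dual:main}, it suffices to show that $C$ is a countably based, $\PP$-stable \CuSgp{} with $F(C)=T(A)$.

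We have $a_{\varepsilon/2}\leq ra$ for some $r<1$.
By \eqref{eq:topT}, the closure of $\{\overline{a_\varepsilon}\geq 1\}$ is therefore contained in $\{\bar{a}>1\}$.
The compactness argument of Lemma~\ref{prp:dual:order}(2) shows that $\overline{a_\varepsilon}\ll\bar{a}$ in $C$.
This gives (O2), and shows that $g\ll\bar{a}$ if and only if $g\leq\overline{a_\varepsilon}$ for some $\varepsilon>0$.
Representing sums by orthogonal elements, we get (O3).
Axioms (O1) and (O4) are clear, and scalar multiplication defines a $\PP$-action.

If $a,b\geq 0$ and $\|a-b\|<\varepsilon$, then $b_\varepsilon=dad^*$ for a contraction $d$, by \cite[Lemma~2.2]{KR02}.
Applying this also to $\|a-b_\varepsilon\|<2\varepsilon$, we get
\begin{equation}
\label{eq:KR}
\overline{a_{2\varepsilon}}\leq\overline{b_\varepsilon}\leq\bar{a}.
\end{equation}
Since $A$ is separable, it follows that $C$ is countably based.

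Every trace defines a functional on $C$.
Conversely, given $\lambda\in F(C)$, the map $\varphi(a):=\lambda(\bar{a})$ is a trace with $\varphi(a)=\sup_\varepsilon\varphi(a_\varepsilon)$, and it is lower semicontinuous by \eqref{eq:KR}.
Thus $F(C)=T(A)$, and the topologies agree by \eqref{eq:top} and \eqref{eq:topT}.
\end{proof}

\begin{rmk}
Separability is needed.
If $\Gamma$ is uncountable, then $\varphi\mapsto\sum_{\gamma}\varphi(\delta_\gamma)$ is lower semicontinuous and linear on $T(c_0(\Gamma))$, while every element of $c_0(\Gamma)\otimes\KK$ has countable support.
The next result, however, requires no countability.
\end{rmk}

\begin{thm}
\label{prp:dual:criterion}
Let $\alpha\colon S\to T$ be a \CuMor.
Then $\id\otimes\alpha\colon\PP\otimes S\to\PP\otimes T$ is an isomorphism if and only if $F(\alpha)\colon F(T)\to F(S)$ is an order-isomorphism.
\end{thm}
\begin{proof}
By Lemma~\ref{prp:prelim:FPS}, we may assume that $S$ and $T$ are $\PP$-stable, and the forward implication is clear.
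Assume that $F(\alpha)$ is an order-isomorphism.
Being a continuous bijection of compact Hausdorff spaces, it is a homeomorphism.
By Lemma~\ref{prp:dual:order}(1), $\alpha$ is an order-embedding.

Let $y\in T$.
Then $f:=\widehat{y}\circ F(\alpha)^{-1}$ belongs to $\Lsc(F(S))$.
By Theorem~\ref{prp:dual:main}, $\widehat{y}$ is the supremum of the directed family of the functions $\widehat{\alpha(x)}$, for $x\in E_f$.
Choose a $\ll$-increasing sequence $(y_n)_n$ with supremum $y$.
Applying the above to $y_{n+1}$ in place of $y$, and using both parts of Lemma~\ref{prp:dual:order}, we obtain $x_n\in S$ with $y_n\leq\alpha(x_n)\leq y_{n+1}$.
Then $(x_n)_n$ is increasing, and $\alpha(\sup_n x_n)=y$.
\end{proof}

\begin{rmk}
The criterion has to be tested on generalized morphisms, before passing to paths.
Indeed, the inclusion of $\PP$ as the soft part of $Z=\Cu(\JS)$ satisfies the conditions of Theorem~\ref{prp:dual:criterion}.
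Yet $\ihom{Z,\PP}\cong\PP$, while $\ihom{\PP,\PP}$ has nonzero compact elements;
see \cite[Corollary~5.29 and Example~5.19]{APT20b}.
\end{rmk}

\section{Bounded quasitraces on tensor products}
\label{sec:bdd}

Let us call a pair $(A,B)$ of \ca{s} \emph{admissible} if $B$ is nuclear, or if $A$ and $B$ are exact.
This condition passes to stabilizations and to hereditary subalgebras.
Our goal is to show that $F(\kappa)$ is an order-isomorphism for such pairs, and we begin with bounded functionals.

\begin{pgr}
By a \emph{bounded quasitrace} on a \ca{} $D$ we mean a map $\varphi\colon M_\infty(D)_+\to[0,\infty)$ that satisfies $\varphi(v^*v)=\varphi(vv^*)$, is additive on commuting elements, and is bounded on the positive contractions of $D$.
We recall some standard facts;
see \cite[Sections~I.1 and~II.2]{BH82} and \cite[Section~4]{ERS11}.
\begin{itemize}
\item[(Q1)]
Bounded quasitraces correspond to the functionals on $\Cu(D)$ that are bounded on $\{[d]:d\in D_+\}$, via
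\[
\varphi_\lambda(d)=\int_0^\infty\lambda([(d-t)_+])\,dt,\quad\text{and}\quad\lambda([d])=\lim_n\varphi_\lambda(d^{1/n}).
\]
\item[(Q2)]
They are order-preserving, and norm-continuous on each $M_n(D)_+$.
\item[(Q3)]
The set $\{d:\varphi(d^*d)=0\}$ is a closed ideal, and $\varphi$ descends to the quotient.
\end{itemize}
Further, bounded quasitraces on exact \ca{s} are traces by Haagerup's theorem \cite{Haa14};
see \cite[Remark~2.29]{BK04} for the nonunital case.
\end{pgr}

\begin{pgr}
\label{pgr:bdd:setup}
For the rest of this section, we fix an admissible pair $(A,B)$ with strictly positive elements $a\in A$ and $b\in B$, and a functional $\beta$ on $\Cu(A)\otimes\Cu(B)$ with $\beta([a]\otimes[b])<\infty$.
Given a functional $\gamma\leq\beta$, set
\[
\gamma'(x,y):=\int_0^\infty\!\!\int_0^\infty\gamma\big([(x-s)_+]\otimes[(y-t)_+]\big)\,ds\,dt,
\]
for $x\in M_\infty(A)_+$ and $y\in M_\infty(B)_+$.
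The integrand is lower semicontinuous.
Integrating in one variable produces a bounded functional in the other.
By (Q1) and Tonelli's theorem, $\gamma'$ is therefore a bounded quasitrace in each variable.
Since $B$ is exact, it is a trace in the second variable.
For contractions $x$ and $y$, monotone convergence gives
\begin{equation}
\label{eq:recover}
\gamma([x]\otimes[y])=\lim_n\gamma'(x^{1/n},y^{1/n}).
\end{equation}

If $\gamma=\lambda\circ\kappa$ for some $\lambda\in F(\Cu(A\otimes B))$, then $\lambda$ is bounded, and
\begin{equation}
\label{eq:product}
\gamma'(x,y)=\varphi_\lambda(x\otimes y).
\end{equation}
Indeed, on the commutative algebra $C^*(x)\otimes C^*(y)$, the map $\varphi_\lambda$ is given by a finite measure on $(0,\infty)^2$, and the integrand above is the measure of $(s,\infty)\times(t,\infty)$.

Let $\sigma$ be the bounded trace on $B$ that corresponds to the functional $\beta([a]\otimes\,\cdot\,)$.
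Let $\pi$ be its GNS-representation, and set $N:=\pi(B)''$.
We also write $\sigma$ for the induced faithful, normal trace on $N$.
For $x\in M_n(A)_+$, the trace $\gamma'(x,\cdot\,)$ is dominated by $n\|x\|\sigma$.
Hence there is a unique element $\Phi_\gamma(x)$ in the centre $Z(N)$ with
\begin{equation}
\label{eq:Phi}
\gamma'(x,y)=\sigma(\Phi_\gamma(x)\pi(y))\quad\text{for all }y\in B_+,
\end{equation}
and $0\leq\Phi_\gamma(x)\leq n\|x\|$.
By uniqueness, $\Phi_\gamma(v^*v)=\Phi_\gamma(vv^*)$, and $\Phi_\gamma$ is additive on commuting elements.
Further, $\gamma_1\leq\gamma_2$ implies $\Phi_{\gamma_1}\leq\Phi_{\gamma_2}$.
\end{pgr}

\begin{pgr}
\label{pgr:bdd:linear}
Let $\Phi\colon A\to Z(N)$ be a positive, linear, tracial map, and let $\ctr\colon N\to Z(N)$ be the centre-valued trace.
Positive maps into commutative \ca{s} are completely positive, and multiplication defines a ${}^*$-homomorphism $m\colon Z(N)\otimes Z(N)\to Z(N)$.
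Hence
\[
\varphi_\Phi:=\sigma\circ m\circ\big(\Phi\otimes(\ctr\circ\pi)\big)
\]
is a bounded, positive trace on $A\otimes B$, and $\varphi_\Phi(x\otimes y)=\sigma(\Phi(x)\pi(y))$.
If $A$ is exact, then $\gamma'$ is also a trace in the first variable, and this construction applies to $\Phi_\gamma$.
\end{pgr}

This will settle the case of two exact algebras, which amounts to the classical description of bounded traces on a tensor product.
For nonlinear quasitraces we approximate $N$ by finite-dimensional algebras.
The passage to the limit uses an ultraproduct, as in \cite{BH82} and \cite{Haa14}.

Given \ca{s} $D_i$ with uniformly bounded traces $\sigma_i$, and an ultrafilter $\omega$ on the index set, we let $D_\omega$ be the quotient of $\prod_iD_i$ by the ideal of families $(y_i)_i$ with $\lim_\omega\sigma_i(y_i^*y_i)=0$.

\begin{lma}
\label{prp:bdd:ultra}
Let $\varphi_i$ be bounded quasitraces on $A\otimes_{\max}D_i$ such that
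\begin{equation}
\label{eq:dominate}
\varphi_i(x\otimes y)\leq\|x\|\sigma_i(y)\quad\text{for }x\in A_+,\ y\in(D_i)_+.
\end{equation}
Then there is a bounded quasitrace $\varphi_\omega$ on $A\otimes_{\max}D_\omega$ such that
\[
\varphi_\omega(z^*z)=\lim_\omega\varphi_i(z_i^*z_i)
\]
whenever $z=\sum_{l=1}^k x_l\otimes[(y_{l,i})_i]$ and $z_i=\sum_{l=1}^k x_l\otimes y_{l,i}$, with $x_l\in M_\infty(A)$.
In particular, $\varphi_\omega(x\otimes[(y_i)_i])=\lim_\omega\varphi_i(x\otimes y_i)$ for positive $x$ and $y_i$.
\end{lma}
\begin{proof}
Using (Q2) and an approximate unit of simple tensors, we see that $\varphi_i$ is bounded by $n\|\sigma_i\|$ on the positive contractions of $M_n(A\otimes_{\max}D_i)$.
Thus $\varphi:=\lim_\omega\varphi_i$ is a bounded quasitrace on $\prod_i(A\otimes_{\max}D_i)$.
Let $Q$ be the quotient of this algebra given by (Q3).

Consider the ${}^*$-homomorphism $A\odot\prod_iD_i\to Q$ that sends $x\otimes(y_i)_i$ to the class of $(x\otimes y_i)_i$.
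By \eqref{eq:dominate}, it vanishes on $x\otimes(y_i)_i$ if $\lim_\omega\sigma_i(y_i^*y_i)=0$.
It therefore induces a ${}^*$-homomorphism $A\odot D_\omega\to Q$, which extends to the maximal tensor product.
The pullback of $\varphi$ has the stated property.
\end{proof}

\begin{pgr}
\label{pgr:bdd:AFD}
If $B$ is nuclear, then $N$ is injective, and hence approximately finite-dimensional;
see \cite{Con76}, and \cite{Ell78} for the general, possibly nonseparable case.
Thus there is a net of unital, finite-dimensional subalgebras $G_i\subseteq N$ whose $\sigma$-preserving conditional expectations $E_i\colon N\to G_i$ satisfy $\|E_i(y)-y\|_{2,\sigma}\to 0$ for all $y\in N$.
We let $\omega$ be an ultrafilter containing the tails of this net.
\end{pgr}

\begin{prp}
\label{prp:bdd:exist}
There is $\lambda\in F(\Cu(A\otimes B))$ with $\lambda\circ\kappa=\beta$.
\end{prp}
\begin{proof}
Set $\Phi:=\Phi_\beta$.
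It suffices to find a bounded quasitrace $\varphi$ on $A\otimes B$ with
\begin{equation}
\label{eq:goal}
\varphi(x\otimes y)=\sigma(\Phi(x)\pi(y))\quad\text{for }x\in M_\infty(A)_+,\ y\in B_+.
\end{equation}
Indeed, the traces $\varphi(x\otimes\,\cdot\,)$ and $\beta'(x,\cdot\,)$ then agree on $B$, and hence on $M_\infty(B)$.
Let $\lambda$ correspond to $\varphi$.
By (Q1) and \eqref{eq:recover}, $\lambda\circ\kappa$ and $\beta$ agree on $[x]\otimes[y]$ for $x\in M_\infty(A)_+$ and $y\in M_\infty(B)_+$.
Taking sums and suprema, they agree everywhere.

If $A$ and $B$ are exact, we take $\varphi:=\varphi_\Phi$ from \ref{pgr:bdd:linear}.

Assume that $B$ is nuclear, and use the notation of \ref{pgr:bdd:AFD}.
Fix $i$, write $G_i=\bigoplus_jM_{n_j}$, and choose a minimal projection $e_j$ in each summand.
Each map $\sigma(\Phi(\,\cdot\,)e_j)$ is a bounded quasitrace on $A$.
We obtain a bounded quasitrace on $A\otimes G_i=\bigoplus_jM_{n_j}(A)$ by setting
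\[
\varphi_i((w_j)_j):=\sum_j\sigma(\Phi(w_j)e_j).
\]
Let $x\in M_\infty(A)_+$ and $y\in(G_i)_+$.
Diagonalizing $y$, and using that $\Phi(x)$ is central, we get $\varphi_i(x\otimes y)=\sigma(\Phi(x)y)$.
In particular, \eqref{eq:dominate} holds with $\sigma_i=\sigma|_{G_i}$, and Lemma~\ref{prp:bdd:ultra} gives a quasitrace $\varphi_\omega$ on $A\otimes_{\max}G_\omega$.

The map $\theta\colon B\to G_\omega$, $y\mapsto[(E_i(\pi(y)))_i]$, is a ${}^*$-homomorphism, because the contractions $E_i$ converge to the identity pointwise in $2$-norm.
Since $A\otimes B=A\otimes_{\max}B$, we may set $\varphi:=\varphi_\omega\circ(\id_A\otimes\theta)$.
Then
\[
\varphi(x\otimes y)=\lim_\omega\sigma\big(\Phi(x)E_i(\pi(y))\big)=\sigma(\Phi(x)\pi(y)),
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{prp}
\label{prp:bdd:order}
Let $\lambda_1,\lambda_2\in F(\Cu(A\otimes B))$ satisfy $\lambda_1\circ\kappa\leq\lambda_2\circ\kappa=\beta$.
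Then $\lambda_1\leq\lambda_2$.
\end{prp}
\begin{proof}
Let $\psi_1$ and $\psi_2$ be the corresponding bounded quasitraces.
It suffices to show that $\psi_1\leq\psi_2$ on $M_\infty(A\otimes B)_+$.
Set $\Phi_k:=\Phi_{\lambda_k\circ\kappa}$.

If $A$ and $B$ are exact, then so is $A\otimes B$, and the $\psi_k$ are traces.
By \eqref{eq:product} and \eqref{eq:Phi}, the bounded linear maps $\psi_2-\psi_1$ and $\varphi_{\Phi_2-\Phi_1}$ agree on simple tensors.
Hence they are equal, and the latter is positive.

Assume that $B$ is nuclear.
By \eqref{eq:product}, we have
\begin{equation}
\label{eq:simple}
\psi_1(x\otimes y)\leq\psi_2(x\otimes y)\leq n\|x\|\sigma(y)\quad\text{for }x\in M_n(A)_+,\ y\in B_+.
\end{equation}
We first extend the $\psi_k$ to $A\otimes_{\max}N$.
By Kaplansky's density theorem, every $y\in N$ is the $2$-norm limit of $(\pi(y_m))_m$ for a bounded sequence $(y_m)_m$ in $B$, which can be chosen positive if $y$ is.
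Sending $y$ to $[(y_m)_m]$ defines a ${}^*$-homomorphism from $N$ to the ultrapower of $(B,\sigma)$ along a free ultrafilter on $\NN$.
Apply Lemma~\ref{prp:bdd:ultra} to the constant family $\psi_k$, and pull back along this map.
We obtain bounded quasitraces $\bar\psi_k$ on $A\otimes_{\max}N$ that satisfy \eqref{eq:simple} for all $y\in N_+$.

Next, we show that $\bar\psi_1\leq\bar\psi_2$ on $(M_n(A)\otimes G_i)_+$.
By additivity, we may consider an element $w$ in one summand $M_n(A)\otimes M_d$.
Let $\tilde{w}$ be the same element regarded in $M_{nd}(A)$, and let $e\in M_d\subseteq N$ be a minimal projection.
Then $w=v^*v$ and $\tilde{w}\otimes e=vv^*$ for some matrix $v$ over $A\otimes G_i$.
Hence
\[
\bar\psi_1(w)=\bar\psi_1(\tilde{w}\otimes e)\leq\bar\psi_2(\tilde{w}\otimes e)=\bar\psi_2(w).
\]

Finally, let $z=\sum_lx_l\otimes y_l$ belong to $M_n(A)\odot B$, and set
\[
\bar{z}:=\sum_lx_l\otimes\pi(y_l),\quad\text{and}\quad z_i:=\sum_lx_l\otimes E_i(\pi(y_l)).
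\]
By construction, $\psi_k(z^*z)=\bar\psi_k(\bar{z}^*\bar{z})$.
Apply Lemma~\ref{prp:bdd:ultra} again, now with $D_i=N$, $\varphi_i=\bar\psi_k$, and $\omega$ as in \ref{pgr:bdd:AFD}.
The family $(E_i(\pi(y_l)))_i$ and the constant family $\pi(y_l)$ have the same class in $N_\omega$.
Therefore $\bar\psi_k(\bar{z}^*\bar{z})=\lim_\omega\bar\psi_k(z_i^*z_i)$, and
\[
\psi_1(z^*z)=\lim_\omega\bar\psi_1(z_i^*z_i)\leq\lim_\omega\bar\psi_2(z_i^*z_i)=\psi_2(z^*z).
\]
The elements $z^*z$ are dense in $M_n(A\otimes B)_+$, so the result follows from (Q2).
\end{proof}

\section{The K\"unneth formula with real coefficients}
\label{sec:kun}

We pass from bounded to arbitrary functionals by gluing along ideals.
Let $D$ be a \ca.
Robert showed that $F(\Cu(D))$ is a complete lattice in which
\begin{equation}
\label{eq:distr}
(\lambda_1\wedge\lambda_2)+\mu=(\lambda_1+\mu)\wedge(\lambda_2+\mu);
\end{equation}
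see \cite[Theorem~4.1.2]{Rob13}.
For an ideal $I$, let $\chi_I$ be the functional that is $0$ on $I$ and $\infty$ elsewhere.
Then $\lambda\leq\mu+\chi_I$ means that $\lambda\leq\mu$ on $I$.
Since the kernel of a functional is an ideal, we have $\chi_I\wedge\chi_J=\chi_{I\vee J}$.

\begin{lma}
\label{prp:kun:glue}
Let $(I_j)_j$ be a family of ideals in $\Cu(D)$, and set $I:=\bigvee_jI_j$.
\begin{enumerate}
\item
If two functionals satisfy $\lambda\leq\mu$ on each $I_j$, then $\lambda\leq\mu$ on $I$.
\item
Let $\lambda_j\in F(I_j)$ be such that $\lambda_j$ and $\lambda_k$ agree on $I_j\cap I_k$, for all $j$ and $k$.
Then there is a functional on $\Cu(D)$ that extends each $\lambda_j$ and is infinite outside $I$.
\end{enumerate}
\end{lma}
\begin{proof}
We may assume that the family is nonempty.

(1)
By \eqref{eq:distr}, if $\lambda\leq\mu+\chi_J$ and $\lambda\leq\mu+\chi_K$, then $\lambda\leq\mu+\chi_{J\vee K}$.
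This proves the statement for finite families.
If $x'\ll x$ and $x\in I$, then $x'$ lies in the join of finitely many $I_j$, and the general case follows.

(2)
Extend $\lambda_j$ to a functional on $\Cu(D)$ by the value $\infty$ outside $I_j$.
By assumption, $\lambda_k+\chi_{I_j}\geq\lambda_j$ for all $k$, with equality for $k=j$.
For a finite, nonempty set $H$ of indices, put $\lambda_H:=\bigwedge_{k\in H}\lambda_k$.
If $j\in H$, then \eqref{eq:distr} gives $\lambda_H+\chi_{I_j}=\lambda_j$.

Let $\lambda$ be a cluster point of the net $(\lambda_H)_H$.
For $x'\ll x$ in $I_j$, we get $\lambda_j(x')\leq\lambda(x)\leq\lambda_j(x)$ from \eqref{eq:top}.
Thus $\lambda=\lambda_j$ on $I_j$, and $\lambda+\chi_I$ is as required.
\end{proof}

Given closed ideals $I\subseteq A$ and $J\subseteq B$, we call the closed ideal $I\otimes J$ of $A\otimes B$ a \emph{rectangle}.
Since intersections of closed ideals are products, we have
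\[
(I\otimes J)\cap(I'\otimes J')=(I\cap I')\otimes(J\cap J').
\]
If $B$ is exact, then every closed ideal of $A\otimes B$ is generated by the rectangles it contains.
This is a theorem of Kirchberg;
see \cite[Propositions~2.16 and~2.17]{BK04}.

\begin{lma}
\label{prp:kun:rect}
Let $\mathcal{R}$ be a set of pairs $(I,J)$ of closed ideals of $A$ and $B$.
Assume that $\mathcal{R}$ is downward-hereditary, and closed under arbitrary (also empty) joins in each variable separately.
If $I_0\otimes J_0$ is contained in $\bigvee_{(I,J)\in\mathcal{R}}I\otimes J$, then $(I_0,J_0)\in\mathcal{R}$.
\end{lma}
\begin{proof}
We regard closed ideals as open subsets of $\Prim(A)$ and $\Prim(B)$.
For irreducible representations $\pi$ and $\rho$, the representation $\pi\otimes\rho$ is nonzero on $I\otimes J$ if and only if $\pi(I)\neq 0$ and $\rho(J)\neq 0$.
Hence the sets $I\times J$, for $(I,J)\in\mathcal{R}$, cover $I_0\times J_0$.

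Let $K\subseteq J_0$ be compact, with interior $K^\circ$, and let $p\in I_0$.
Choose finitely many $(I_k,J_k)\in\mathcal{R}$ such that each $I_k$ contains $p$ and the $J_k$ cover $K$.
Then $(\bigcap_kI_k,\bigcup_kJ_k)$ belongs to $\mathcal{R}$, and hence so does $(\bigcap_kI_k,K^\circ)$.
Taking the join over $p$, we get $(I_0,K^\circ)\in\mathcal{R}$.
Since $\Prim(B)$ is locally compact, the sets $K^\circ$ cover $J_0$, and thus $(I_0,J_0)\in\mathcal{R}$.
\end{proof}

\begin{thm}
\label{prp:kun:main}
Let $A$ and $B$ be \ca{s} such that one of them is nuclear, or both are exact.
Then
\[
F(\kappa)\colon F(\Cu(A\otimes B))\to F\big(\Cu(A)\otimes\Cu(B)\big)
\]
is an order-isomorphism.
Consequently, $\id\otimes\kappa$ is an isomorphism
\[
\PP\otimes\Cu(A)\otimes\Cu(B)\cong\PP\otimes\Cu(A\otimes B).
\]
\end{thm}
\begin{proof}
The second statement follows from the first by Theorem~\ref{prp:dual:criterion}.
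We may assume that $(A,B)$ is admissible and that both algebras are stable.
For $a\in A_+$ and $b\in B_+$, let $I_a$ and $J_b$ be the closed ideals they generate.
Then $\overline{aAa}$, $\overline{bBb}$ and $\overline{aAa}\otimes\overline{bBb}$ are full, hereditary subalgebras of $I_a$, $J_b$ and $I_a\otimes J_b$.
By naturality of $\kappa$, the results of Section~\ref{sec:bdd} apply to the Cuntz semigroups of these ideals.

To show that $F(\kappa)$ is an order-embedding, assume that $\lambda_1\circ\kappa\leq\lambda_2\circ\kappa$.
Let $K$ be the ideal generated by the elements on which $\lambda_2$ is finite.
Then $\lambda_2$ is infinite outside $K$, and finite on every element that is way-below an element of $K$.
By Kirchberg's theorem, $K$ is generated by classes of the form $[c\otimes d]$.
Each of these is the supremum of the classes $[(c-\varepsilon)_+\otimes(d-\varepsilon)_+]$, which are way-below it.
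Thus $K$ is the join of the rectangles $I_a\otimes J_b$ with $\lambda_2([a\otimes b])<\infty$.
On each of them we have $\lambda_1\leq\lambda_2$, by Proposition~\ref{prp:bdd:order}.
By Lemma~\ref{prp:kun:glue}(1), the inequality holds on $K$, and hence everywhere.

To show that $F(\kappa)$ is surjective, let $\beta$ be a functional on $\Cu(A)\otimes\Cu(B)$.
Let $\mathcal{P}$ be the set of pairs $(a,b)$ with $\beta([a]\otimes[b])<\infty$.
For $(a,b)\in\mathcal{P}$, Proposition~\ref{prp:bdd:exist} gives a functional $\lambda_{a,b}$ on $\Cu(I_a\otimes J_b)$ with
\[
\lambda_{a,b}(\kappa(x\otimes y))=\beta(x\otimes y)\quad\text{for }x\in\Cu(I_a),\ y\in\Cu(J_b).
\]
Two of these functionals agree on the intersection of their domains, by the first part of the proof applied to the pair $(I_a\cap I_{a'},J_b\cap J_{b'})$.
By Lemma~\ref{prp:kun:glue}(2), they have a common extension $\lambda$ that is infinite outside $K':=\bigvee_{(a,b)\in\mathcal{P}}I_a\otimes J_b$.

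Let $\mathcal{R}$ consist of the pairs $(I,J)$ such that $\lambda(\kappa(x\otimes y))=\beta(x\otimes y)$ for all $x\in\Cu(I)$ and $y\in\Cu(J)$.
If one variable is fixed, both sides are functionals in the other.
By Lemma~\ref{prp:kun:glue}(1), $\mathcal{R}$ therefore satisfies the assumptions of Lemma~\ref{prp:kun:rect}.
It contains $(I_a,J_b)$ for all $(a,b)\in\mathcal{P}$.

Now let $c\in A_+$ and $d\in B_+$.
If $c\otimes d\in K'$, then $(I_c,J_d)\in\mathcal{R}$ by Lemma~\ref{prp:kun:rect}, and so $\lambda([c\otimes d])=\beta([c]\otimes[d])$.
Otherwise $(c,d)\notin\mathcal{P}$, and both values are infinite.
Thus $\lambda\circ\kappa=\beta$.
\end{proof}

\begin{cor}
\label{prp:kun:W}
Let $A$ and $B$ be as in Theorem~\ref{prp:kun:main}, and assume that one of them is $\JR$-stable or $\mathcal{O}_\infty$-stable.
Then $\kappa\colon\Cu(A)\otimes\Cu(B)\to\Cu(A\otimes B)$ is an isomorphism.
\end{cor}
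\begin{proof}
The Cuntz semigroup of a $\JR$-stable algebra is $\PP$-stable;
see \cite[Theorem~5.1.2]{Rob13} and \cite[Section~7.5]{APT18}.
That of an $\mathcal{O}_\infty$-stable algebra is idempotent, so it has the $\PP$-action given by $tx=x$ for $t>0$.
Hence the domain and the target of $\kappa$ are $\PP$-stable, and $\kappa$ is identified with $\id\otimes\kappa$.
\end{proof}

\begin{rmk}
\label{rmk:kun:sharp}
If the conclusion of Theorem~\ref{prp:kun:main} holds for a given $B$ and all $A$, then $B$ is exact.
Indeed, let $I\subseteq A$ be a closed ideal, and let $K$ be the kernel of $A\otimes B\to(A/I)\otimes B$.
Then $\chi_K\circ\kappa=\chi_{I\otimes B}\circ\kappa$, and injectivity of $F(\kappa)$ gives $K=I\otimes B$.

Exactness of $B$ is not sufficient.
By \cite{OAI26}, there is a simple, unital, stably finite \ca{} $A$ such that $A\otimes C^*_r(\mathbb{F}_2)$ is properly infinite.
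The product of two normalized functionals takes the value $1$ at $[1]\otimes[1]$, so it is not in the image of $F(\kappa)$.
Theorem~\ref{prp:kun:main} shows that this cannot happen with a nuclear factor.
\end{rmk}

\begin{pbm}
Characterize the exact \ca{s} $B$ for which $F(\kappa)$ is an order-isomorphism for every $A$.
\end{pbm}

\section{The K\"unneth map for \texorpdfstring{$\JS$}{Z}-stable algebras}
\label{sec:Z}

An element $x$ of a \CuSgp{} $S$ is \emph{soft} if every $x'\ll x$ satisfies $(k+1)x'\leq kx$ for some $k$.
The soft elements form a submonoid $S_\soft$ that is closed under suprema of increasing sequences.
If $y$ is soft and $x\leq\infty y$, then $x+y$ is soft;
see \cite[Section~5.3]{APT18}.
Generalized \CuMor{s} preserve softness by \cite[Lemma~5.17]{APT20b}.

The semigroup $Z=\Cu(\JS)=\NN\sqcup(0,\infty]$ is a solid $\Cu$-semiring with soft part $\PP$, and Cuntz semigroups of $\JS$-stable algebras are $Z$-stable;
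see \cite[Section~7.3]{APT18}.
In a $Z$-stable semigroup, we write $t\star x$ for the action of the \emph{soft} element $t\in\PP$.
Then $t\star x$ is soft, and $\widehat{t\star x}=t\widehat{x}$.
Further, $1\star x\leq x\leq t\star x$ for $t>1$.
The next result is essentially contained in \cite[Sections~7.3 and~7.5]{APT18}.

\begin{lma}
\label{prp:Z:basic}
Let $S$ be a $Z$-stable \CuSgp, and let $x,y\in S$.
\begin{enumerate}
\item
The element $x$ is soft if and only if $x=1\star x$.
\item
The map $m\colon\PP\otimes S\to S$, $t\otimes x\mapsto t\star x$, is an order-embedding with image $S_\soft$.
\item
If $x$ is soft and $\widehat{x}\leq\widehat{y}$, then $x\leq y$.
\end{enumerate}
\end{lma}
\begin{proof}
If $(k+1)x'\leq kx$ with $k\geq 1$, then $x'\leq\frac{k+1}{k}\star x'\leq 1\star x$.
This gives~(1), and it follows that the image of $m$ is $S_\soft$.
By Lemma~\ref{prp:prelim:FPS}, every functional on $\PP\otimes S$ factors through $m$.
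Thus $m$ is an order-embedding by Lemma~\ref{prp:dual:order}(1).
If $\widehat{x}\leq\widehat{y}$, the same lemma gives $1\otimes x\leq 1\otimes y$.
Hence $1\star x\leq 1\star y\leq y$, which proves~(3).
\end{proof}

We set $P:=\Cu(A)\otimes\Cu(B)$ and $U:=\Cu(A\otimes B)$.

\begin{thm}
\label{prp:Z:soft}
Let $A$ and $B$ be as in Theorem~\ref{prp:kun:main}, and assume that one of them is $\JS$-stable.
Then $\kappa$ restricts to an order-isomorphism $P_\soft\to U_\soft$.
Moreover, $u\in P$ is soft if and only if $\kappa(u)$ is soft.
In particular, $\kappa$ is an isomorphism if every element of $U$ is soft.
\end{thm}
\begin{proof}
Both $P$ and $U$ are $Z$-stable, and $\kappa$ is $Z$-linear because $Z$ is solid.
By Lemma~\ref{prp:Z:basic}(2), the restriction of $\kappa$ to the soft parts is identified with $\id\otimes\kappa$, which is an isomorphism.

Assume that $\kappa(u)$ is soft, and let $u'\ll u$.
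Since $\kappa(u)=\sup_{r<1}r\star\kappa(u)$, there is $r\in(0,1)$ with $\kappa(u')\leq r\star\kappa(u)$.
As $F(\kappa)$ is surjective, $\widehat{u'}\leq r\widehat{u}$.
By Lemma~\ref{prp:Z:basic}(3), we get $u'\leq r^{-1}\star u'\leq 1\star u$.
Thus $u=1\star u$.
\end{proof}

Let $D$ be a simple, unital, stably finite \ca.
Then $V(D)$ is the monoid of compact elements of $\Cu(D)$, and a nonzero element is soft if and only if it is not compact;
see \cite{BC09} and \cite[Section~5.3]{APT18}.
In particular, a sum is compact if and only if both summands are.
If $x\leq y$ and $x$ is compact, then $y=x+w$ for some $w$, by (O5).
By \cite{BH82}, there is a functional with value $1$ at $[1]$.
Such a functional is finite on compact elements and, by simplicity, nonzero on nonzero elements.

We let $M:=V(A)\otimes V(B)$ be the tensor product of commutative monoids, with the natural maps $j\colon M\to P$ and $q\colon M\to V(A\otimes B)$.
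The following result extends the computation of $Z\otimes\Cu(A)$ in \cite[Section~7.6]{APT18}.

\begin{thm}
\label{prp:Z:simple}
Let $A$ and $B$ be simple, unital, stably finite \ca{s} such that one of them is nuclear, or both are exact.
Assume that one of them is $\JS$-stable.
Then $j$ is injective, and
\[
\Cu(A)\otimes\Cu(B)=j\big(V(A)\otimes V(B)\big)\sqcup\big(P_\soft\setminus\{0\}\big),
\]
where $P_\soft\cong\Cu(A\otimes B)_\soft$.
The map $\kappa$ is surjective if and only if $q$ is surjective, and it is an order-embedding if and only if $q$ is injective.
\end{thm}
\begin{proof}
Choose normalized functionals $\lambda$ on $\Cu(A)$ and $\mu$ on $\Cu(B)$.
By Theorem~\ref{prp:kun:main}, there is $\nu\in F(U)$ with $\nu(\kappa(x\otimes y))=\lambda(x)\mu(y)$.
Since $A\otimes B$ is simple and $\nu([1])=1$, the algebra $A\otimes B$ is stably finite.
We may thus write $q=\kappa\circ j$.
Set $\rho:=\nu\circ q\colon M\to[0,\infty)$, and note that $\rho(m)>0$ for $m\neq 0$.

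\emph{Claim: If $j(m)\leq j(m')$ and $q(m)=q(m')$, then $m=m'$.}

Set $W:=M\sqcup(0,\infty]$, and extend $\rho$ to $W$ by the identity on $(0,\infty]$.
Keep the addition on each part, and put $m+t:=\rho(m)+t\in(0,\infty]$ for mixed sums.
Declare $w\leq w'$ if $w=w'$, or if $\rho(w)<\rho(w')$, or if $w\in(0,\infty]$ and $\rho(w)=\rho(w')$.
This makes $W$ a positively ordered monoid.

Define $g\colon\Cu(A)\times\Cu(B)\to W$ as follows.
If $x=0$ or $y=0$, then $g(x,y):=0$.
If $x$ and $y$ are compact, then $g(x,y):=x\otimes y\in M$.
In the remaining cases, $g(x,y):=\lambda(x)\mu(y)\in(0,\infty]$.
Since a sum is compact precisely when both summands are, $g$ is additive in each variable.

To see that $g$ preserves order, let $0\neq x\leq x'$ with $x\neq x'$, and let $y\neq 0$.
If $g(x,y)\in(0,\infty]$, then $g(x,y)\leq g(x',y)$ because $\lambda(x)\leq\lambda(x')$.
Otherwise $x$ and $y$ are compact.
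Then $x'=x+w$ with $w\neq 0$, and so $\lambda(x)\mu(y)<\lambda(x')\mu(y)$.
The second variable is treated in the same way.

We now embed $W$ into the \CuSgp{} $\tau(W,\leq)$ of its paths.
Lemma~\ref{prp:prelim:reg}(2) gives a generalized \CuMor{} $g^\flat\colon P\to\tau(W,\leq)$ with $g^\flat(j(m))=m$ for all $m\in M$.
Under the assumptions of the claim, we obtain $m\leq m'$ in $W$ and $\rho(m)=\rho(m')$.
This forces $m=m'$, which proves the claim.
In particular, $j$ is injective.

If $m\neq 0$, then $q(m)$ is nonzero and compact, so $j(m)$ is not soft.
Conversely, assume that $u\in P$ is not soft.
By Theorem~\ref{prp:Z:soft}, $\kappa(u)$ is not soft, and hence it is compact.
Write $u$ as the supremum of an increasing sequence $(u_n)_n$ of finite sums of simple tensors with nonzero factors.
We may assume that $\kappa(u_n)=\kappa(u)$ for all $n$.
If a factor occurring in $u_n$ were soft, then $\kappa(u)$ would have a nonzero soft summand, which is impossible.
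Thus $u_n\in j(M)$.
By the claim the sequence is constant, and $u\in j(M)$.
This proves the decomposition of $P$.

With respect to this decomposition, $\kappa$ is the disjoint union of $q$ and a bijection between the nonzero soft elements.
Hence $\kappa$ is surjective, or injective, precisely when $q$ is.
It remains to show that $u\leq v$ whenever $\kappa(u)\leq\kappa(v)$ and $\kappa(u)\neq\kappa(v)$.
If $u$ is soft, this follows from surjectivity of $F(\kappa)$ and Lemma~\ref{prp:Z:basic}(3).
Otherwise $\kappa(u)$ is compact, and $\kappa(v)=\kappa(u)+w$ with $w\neq 0$.
By simplicity, $\kappa(u)\leq nw$ for some $n\geq 1$.
Then $(1+\frac1n)\widehat{u}\leq\widehat{v}$, and Lemma~\ref{prp:Z:basic}(3) gives
\[
u\leq(1+\tfrac1n)\star u\leq v. \qedhere
\]
\end{proof}

\begin{pbm}
Extend Theorem~\ref{prp:Z:simple} to nonsimple algebras.
By Theorem~\ref{prp:Z:soft}, what remains is to describe $\kappa$ on the elements that are not soft.
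\end{pbm}

\end{document}
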